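\documentclass[a4paper,11pt]{revtex4}
\usepackage{amsmath,amssymb}
\makeatletter
\@addtoreset{equation}{section}
\makeatother
\renewcommand{\theequation}{\thesection.\arabic{equation}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cB}{{\cal B}}
\newcommand{\Ne}{N_{\rm eff}}

\begin{document}

\title{Bounds on the number of scalars for general scaling solutions\\ of $O(N)$ models coupled to gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known fixed points of $O(N)$ scalar-tensor gravity cease to have a positive Newton coupling when $N$ is large. We prove such bounds for general solutions of the fixed point equations, at finite $N$ and with no ansatz for the potential or the non-minimal coupling. For the one-loop equations with the optimized cutoff, $N\leq15$ in $d=4$ and $N\leq19$ in $d=3$, unless the vacuum is symmetric and massive. In $d=4$ we also exclude this alternative for $N>200$, so that no solution with the usual large-field behavior survives. The first bound extends to any type-I cutoff and to proper-time flows. For the RG-improved equations we classify the solutions with constant potential and show that, if the cutoffs increase with the scale, many light scalars force an anomalous dimension of order $N$.
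\end{abstract}

\maketitle

\section{Introduction}

If gravity is asymptotically safe \cite{W1}, the existence of its UV fixed point may restrict the matter content of the theory. For minimally coupled scalars several calculations lose the fixed point beyond some number of fields \cite{dep}, although the meaning of this depends on the approximation \cite{mpr}. It is natural to ask whether scalar interactions can remove the restriction. The simplest setting for this question is the effective average action
\be
\label{action}
\int d^dx\sqrt g\left(V(\phi)+\frac12\sum_{a=1}^N(\nabla\phi^a)^2-F(\phi)R\right) ,
\ee
where $\phi$ is the modulus of an $O(N)$ multiplet. A fixed point is a pair of dimensionless functions $v(\varphi)$, $f(\varphi)$ solving two coupled nonlinear differential equations, and gravity is attractive if $f>0$.

Labus, Percacci and Vacca \cite{lpv} derived these equations, building on \cite{pv1}, in a ``one-loop'' and in an ``RG-improved'' version. They found four solutions, FP1--FP4, with constant $v$ and $f=f_0+f_2\varphi^2$. In $d=4$ none of them is positive for $N>11$ at one loop, or for $N>14$ after improvement. They also solved the equations at $N=\infty$ and found that $f$ is not positive. Bonanno, Glaviano and Vacca \cite{bgv} obtained the same picture with a proper-time flow, and wave function renormalizations were added in \cite{bg}.

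In all these works the bound is a property of particular solutions, and to our knowledge no result at finite $N$ covers the others. Solutions of a different form have been found numerically in $d=3$ \cite{bk,lpv,bgv}. The limit $N=\infty$ does not settle the matter, because it presupposes a certain scaling with $N$, and in flat space this is known to miss fixed points \cite{yd}.

Our first result is an inequality obeyed by every positive solution of the one-loop equations, in any dimension $d>2$:
\be
\label{intro}
N-N_c\leq\sqrt{N(N-\Ne)}\ .
\ee
Here $N_c$ is the value at which FP1 changes sign, and $\Ne$ counts the scalars at the minimum of $v$, each weighted by its threshold function. Unless this minimum is symmetric and massive, $\Ne\geq N-1$. In that case no interaction of the form (\ref{action}) can raise the bound by more than $\sqrt N$. Up to a constant under the square root, the same is true for any type-I cutoff and for the one-loop flow of \cite{bgv}.

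Equation (\ref{intro}) still allows arbitrarily many scalars, provided they decouple by having a squared mass of order $N$. Our second result is that in $d=4$ this does not happen: for $N>200$ there is no positive solution with the usual large-field behavior, whatever its vacuum. Finally we treat the RG-improved equations, where our conclusions are weaker.

The tools are the minimum principle and comparison arguments, which are classical \cite{pw}. For the relation between flow equations and nonlinear diffusion see \cite{hj}. What makes these tools effective here is that the unknown potential can itself serve as the comparison function for $f$.

\section{Flow equations}

We use the equations of \cite{lpv}, which are based on the exponential parametrization, the unimodular physical gauge and a type-I cutoff with the optimized profile \cite{litim}. We measure $\varphi^2$, $v$ and $f$ in units of $c_d=[(4\pi)^{d/2}\Gamma(d/2+1)]^{-1}$, assume $N\geq2$ and $d>2$, and define
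\be
n=N-1\ ,\quad s=\frac{d-2}{2}\ ,\quad w=\frac{v'}{\varphi}\ ,\quad Z=1+\frac{d-1}{s}\frac{f'^2}{f}\ ,\quad u=d\,v-\frac{d(d-3)}{2}\ .
\ee
The radial and Goldstone modes enter through
\be
p=\frac{Z}{Z+v''}\ ,\qquad q=\frac1{1+w}\ ,\qquad D=\frac{p^2}{Z}\ .
\ee
As shown in the Appendix, the fixed point equations can be written as
\bea
\label{Vfull}
u&=&s\varphi v'+\kappa_0\eta+\chi p+nq\ ,\\
\label{Ffull}
(f-\kappa)\eta&=&\frac{d}{12}(N_c-nq)-\frac{d+\zeta}{12}\,p-\chi D\left(f''+\frac{f'^2}{sf}\right)-nq^2\frac{f'}{\varphi}\ .
\eea
Here
\be
\eta=2s-s\frac{\varphi f'}{f}\ ,\qquad \zeta=-s\frac{\varphi Z'}{Z}\ ,\qquad\chi=1+\frac{\zeta}{d+2}\ ,
\ee
so that $\eta$ and $\zeta$ are the logarithmic scale derivatives of $F$ and $Z$ at fixed $\phi$. The constants are $\kappa_0=d(d-1)/(2d+4)$ and
\be
\label{consts}
N_c=-\frac{d^5-4d^4-9d^3-48d^2+60d+24}{2d^2(d-1)}\ ,\qquad
\kappa=-\frac{d^5-15d^3-58d^2+48}{24d(d-1)(d+2)}\ .
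\ee
In $d=4$ one has $N_c=45/4$ and $\kappa=17/36$. In $d=3$ one has $N_c=46/3$ and $\kappa=53/60$.

The one-loop, or ``RG-unimproved'', equations neglect the running of $F$ and $Z$ inside the cutoff. They are obtained by setting $\kappa_0=\kappa=\zeta=0$ and are still fully nonlinear:
\bea
\label{V}
u&=&s\varphi v'+S\ ,\\
\label{F}
(\cL+2s)f&=&\frac{d}{12}(N_c-S)-D\frac{f'^2}{sf}\ ,
\eea
where
\be
\label{L}
S=p+nq\ ,\qquad \cL=D\,\partial_\varphi^2+\left(\frac{nq^2}{\varphi}-s\varphi\right)\partial_\varphi\ .
\ee
We use these equations everywhere except in Section \ref{improved}.

By a {\it positive solution} we mean a pair of even $C^2$ functions that solve the equations for all $\varphi$ and satisfy two conditions. First, the regularized propagators are positive: $1+w>0$ and $Z+v''>0$. Second, $f>0$, except that we allow $f(0)=0$ with $f''(0)>0$, as happens for FP4. At the origin the equations are understood as limits. Since (\ref{V}) and (\ref{F}) can be solved for $v''$ and $f''$, their positive solutions are smooth for $\varphi>0$.

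\section{Bound on the number of light scalars}
\label{light}

No assumption on the behavior at large field is needed in this section. We begin by observing that $u>0$. Indeed (\ref{V}) gives
\be
\big(\varphi^{-d/s}u\big)'=-\frac ds\,\varphi^{-d/s-1}S<0\ .
\ee
If $u$ were non-positive somewhere, it would eventually lie below a negative multiple of $\varphi^{d/s}$. Since $s\varphi^2w<u$ and $d/s>2$, this would violate $1+w>0$.

We can therefore define
\be
\Ne=\inf u\ .
\ee
At an absolute minimum of $v$ this equals $p+nq$, the number of scalars weighted by their threshold functions. There are three cases.

If the infimum is attained at some $\varphi>0$, then $q=1$ and $0<p\leq1$ there, so $N-1<\Ne\leq N$.

If it is not attained, consider a minimum $\varphi_\epsilon$ of $v+\epsilon\varphi^2$. For small $\epsilon>0$ it is away from the origin, and there $w=-2\epsilon$ and $v''\geq-2\epsilon$. As $\epsilon\to0$ we have $u(\varphi_\epsilon)\to\Ne$ and $\epsilon\varphi_\epsilon^2\to0$. Then (\ref{V}) gives $N-1\leq\Ne\leq N$.

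If it is attained only at the origin, then $v''(0)\geq0$ and $N/(1+v''(0))\leq\Ne\leq N$. When in addition $v''(0)>0$ we call the solution {\it gapped}. Only gapped solutions can have $\Ne<N-1$.

It is not enough to evaluate (\ref{F}) at a minimum of $f$, because this could lie at large field, where $S$ is small. We use the potential to pull the minimum back to the region where the scalars are light. From $Dv''=p(1-p)$, $q^2w=q(1-q)$ and (\ref{V}) we obtain the identity
\be
\label{key}
\cL v=N-u-\cB\ ,\qquad \cB=(1-p)^2+n(1-q)^2\ .
\ee
The quantity $\cB$ controls the amount of decoupling. By the Cauchy--Schwarz inequality and $Z\geq1$,
\be
\label{cs}
N-S\leq\sqrt{N\cB}\ ,\qquad \cL\varphi^2\leq2(p^2+nq^2)\leq4(N+\cB)\ .
\ee

Now take $\alpha>4\epsilon>0$ and consider
\be
W=\frac{12}{d}f+\alpha v+\epsilon\varphi^2\ .
\ee
Since $f$ and $v$ are bounded below, $W$ attains its minimum, and there $\cL W\geq0$. This is true also at the origin, where $\cL W=(D+nq^2)W''$. Using (\ref{F}), (\ref{key}), (\ref{cs}) and $f\geq0$ we find
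\bea
0&\leq& N_c-N+\sqrt{N\cB}-(\alpha-4\epsilon)\cB+\alpha(N-\Ne)+4\epsilon N\nonumber\\
&\leq& N_c-N+\frac{N}{4(\alpha-4\epsilon)}+\alpha(N-\Ne)+4\epsilon N\ .
\eea
The last line does not depend on the position of the minimum. Letting $\epsilon\to0$ and taking the infimum over $\alpha$, we conclude that {\it every positive solution satisfies}
\be
\label{main}
N-N_c\leq\sqrt{N(N-\Ne)}\ .
\ee

For a constant potential $\Ne=N$, so $N\leq N_c$ whatever the shape of $f$. This value cannot be lowered, because FP1 has $f=d(N_c-N)/(24s)$. For any solution that is not gapped we obtain $N-\sqrt N\leq N_c$, that is
\be
\label{numbers}
N\leq15\quad(d=4)\ ,\qquad\qquad N\leq19\quad(d=3)\ .
\ee
This includes every solution of Wilson--Fisher type. For $d\geq7$ one has $N_c<0$, and (\ref{main}) excludes positive solutions altogether.

Finally, for $N\geq N_c>0$ we can square (\ref{main}) and get
\be
\Ne\leq2N_c-\frac{N_c^2}{N}\ .
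\ee
Thus the number of light scalars is always bounded, and a gapped solution must have $1+v''(0)>N/(2N_c)$.

\section{A local bound in four dimensions}
\label{local}

In this section and the next we take $d=4$ and $n\geq200$, and show that gapped solutions do not exist either. Constant potentials have already been excluded. For the others we impose the usual large-field boundary condition (compare \cite{lpv,bk}),
\be
\label{asy}
v=A\varphi^4+\cdots\ ,\qquad f=B\varphi^2+f_\infty+\cdots\ ,
\ee
with $A>0$ and with $B$, $f_\infty$ not both zero. The dots are asymptotic series in descending powers of $\varphi^2$ that can be differentiated term by term.

The first step is a lower bound on the potential. Let $z=\varphi/\sqrt n$ and
\be
\label{H}
H\equiv u-n+n(1-z)^2=p+n\frac{(q-z)^2}{q}>0\ ,
\ee
where the equality is (\ref{V}). We claim that
\be
\label{Hbound}
H>\frac3{10}\,nz(1-z)^2\qquad\mbox{for}\quad0\leq z\leq1\ .
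\ee
This holds at both endpoints. Suppose that equality is first reached at some $0<z<1$, and put $j=z/q$. From $u'=4\varphi w$ we have $dH/dz=n(4j-2z-2)$, which at this point cannot exceed $\frac3{10}n(1-z)(1-3z)$. This means
\be
j\leq\bar\jmath\equiv1-\frac{(1-z)\tau}{4}\ ,\qquad\tau=\frac{17+9z}{10}\ .
\ee
Since $(q-z)^2/q=z(1-j)^2/j$ decreases with $j$ for $0<j<1$, Eq.~(\ref{H}) gives $H>nz(1-z)^2\tau^2/(16\bar\jmath)$. But
\be
\tau^2-\frac{24}{5}\bar\jmath=\frac{13+210z-27z^2}{100}>0\ ,
\ee
which contradicts equality and proves (\ref{Hbound}).

Next we use a comparison function that is positive only far from the origin:
\be
\psi=24-\Xi\ ,\qquad
\Xi=\begin{cases}u-n+\frac32n(1-z)^2=H+\frac12n(1-z)^2&\ (z<1)\\ u-n&\ (z\geq1)\ .\end{cases}
\ee
From (\ref{Hbound}) it follows that
\be
\label{XiH}
\Xi\leq\frac{13}{3}H\qquad\mbox{for}\quad\frac12\leq z\leq1\ .
\ee
The set $\Omega$ where $\psi>0$ is bounded, by (\ref{asy}). Its points with $z<1$ obey $n(1-z)^2<48$, so $z>1/2$ throughout $\Omega$. Moreover $\varphi^2w<u<n+24$ in $\Omega$, whence $w<5$ and $S>n/6>N_c$. Therefore
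\be
\label{super}
\cL f<-2f\qquad\mbox{in}\ \Omega\ .
\ee

For $z<1$, Eqs.~(\ref{L}) and (\ref{key}) give
\be
\cL\Xi=8p-4p^2+3D-4H+n\left[2(1-z)(q-z)-\frac{3+z}{z}(q-z)^2\right] .
\ee
The first three terms are at most $8p-p^2\leq16$, and the bracket is at most $z(1-z)^2/3$. Using (\ref{Hbound}) and (\ref{XiH}) we get, in $\Omega$,
\be
\cL\Xi\leq16-\frac{26}{9}H\leq16-\frac23\Xi\ .
\ee
For $z\geq1$ we have $u>n$, because this is true at $z=1$, at infinity and at every stationary point in between. Then (\ref{key}) gives $\cL\Xi\leq4-4\Xi\leq16-\frac23\Xi$. Altogether
\be
\label{sub}
\cL\psi\geq-\frac23\psi\qquad\mbox{in}\ \Omega\ .
\ee

If $\Omega$ were not empty, $\psi/f$ would attain a maximum $\mu>0$ in it. At that point $\mu f-\psi$ would vanish and have a minimum, so $\cL(\mu f-\psi)\geq0$. (If the point is $z=1$, where $\psi$ is $C^1$, we take the second derivative from the right.) But (\ref{super}) and (\ref{sub}) give $\cL(\mu f-\psi)<-\frac43\psi<0$. Hence a positive solution must have
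\be
\label{nolight}
\Xi\geq24\qquad\mbox{for all}\ \varphi\ .
\ee

\section{Heavy scalars}
\label{heavy}

We now follow the solution inwards from infinity and show that it violates (\ref{nolight}). We use the variable $X=\varphi^2$, denote derivatives with respect to it by a subscript, and define
\be
y=nq\ ,\quad e=Xw_X-w\ ,\quad m=v''=3w+2e\ ,\quad\Delta=X-nq^2\ ,\quad\beta=f_X\ ,\quad\theta=\frac{X\beta}{f}\ .
\ee
Then $Z=1+12\beta\theta$ and $u_X=2w$. Differentiating (\ref{V}) we obtain
\be
\label{Vx}
S_X=-e\ ,\qquad p_X=-e+nq^2w_X=w-\Delta\,w_X\ ,
\ee
while (\ref{F}) becomes
\be
\label{Fx}
4XD\beta_X=\frac{15}{4}-\frac S3-2(f-X\beta)-\Gamma_G-\Gamma_R\ ,
\ee
with the Goldstone and radial terms
\be
\Gamma_G=2\beta yq\ ,\qquad\Gamma_R=2\beta(1+2\theta)D=\frac{p^2}{3}\left(1+\frac{6\beta-1}{Z}\right) .
\ee

Consider the three conditions
\be
\label{conds}
{\rm (a)}\ \ y+2p<\frac{31}{5}\ ,\qquad{\rm (b)}\ \ \beta_X<0\ ,\qquad
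{\rm (c)}\ \ Xe>c\equiv\begin{cases}q&(\beta<1/6)\\0&(\beta\geq1/6)\ .\end{cases}
\ee
They hold for large $X$. Indeed (\ref{asy}) implies that $Z$ tends to a constant, $q=1/(4AX)+\cdots$ and $S=S_1/X+\cdots$ with $S_1>n/(4A)$. This gives (a) and (c). Equation (\ref{Fx}) then yields $f-X\beta=15/8-S_1/(6X)+\cdots$, so $\beta_X=-S_1/(6X^3)+\cdots$, which is (b).

Let $(X_*,\infty)$ be the maximal interval on which all three hold. There $q<0.031$, $m>3w>0$, $p<1$ and $\beta>B\geq0$. Also $w/X$ is increasing, so $X_*=0$ would imply $w(0)=0$, against (a). Thus $X_*>0$. At $X_*$ the conditions hold as weak inequalities, and at least one is saturated. We show that it can only be (a).

We first note a consequence of (\ref{Fx}). If $\beta\leq1/6$ at $X_*$, then $\Gamma_R\leq1/3$, $\Gamma_G<0.07$ and $S/3<2.07$. Since $\beta_X\leq0$, this forces $f-X\beta>0$. Hence
\be
\label{smallbeta}
\beta\leq\frac16\quad\Longrightarrow\quad\theta<1\ ,\quad Z<3\ ,\quad p<q\ .
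\ee

Suppose that (c) is saturated. This cannot happen with $\beta=1/6$, where $Xe\geq q$ by continuity from the right. In the other cases we must have $(Xe-c)_X\geq0$, which reads $X^2w_{XX}+e\geq-qe(w+e)$. Therefore
\be
Xm_X\geq m-e-2qe(w+e)\ .
\ee
On the other hand $XZ_X=(Z-1)(1-\theta+2X\beta_X/\beta)<Z$, and so
\be
\label{px}
Xp_X=p(1-p)\left(\frac{XZ_X}{Z}-\frac{Xm_X}{m}\right)<p\,\frac{e+2qe(w+e)}{Z+m}\ .
\ee
If $c=0$, then $e=0$ and (\ref{px}) says that $p_X<0$, whereas (\ref{Vx}) gives $Xp_X=nq^2w>0$. If $c=q$, Eqs.~(\ref{smallbeta}) and (\ref{px}) give $Xp_X<q/2+q^2e$, whereas (\ref{Vx}) gives the larger value $Xp_X=q[n(1-q)-1]+nq^2e$. Thus (c) is strict at $X_*$.

Suppose that (b) is saturated, so that $\beta_X=0$ and $\beta_{XX}\leq0$. Then $XZ_X=12\beta\theta(1-\theta)$, and the derivative of (\ref{Fx}) is
\be
\label{Fxx}
4X^2D\beta_{XX}=Xe\left(\frac13+\frac{2\Gamma_R}{p}\right)+2q(w+e)J-T\ ,
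\ee
where
\be
J=\Gamma_G-\frac yp\Gamma_R=\frac{4\beta yq}{Z+m}\big[\theta(6\beta-1)+(1-\theta)w+e\big]\ ,\qquad
T=\frac{4\beta(1-6\beta)\theta(1-\theta)}{(Z+m)^2}\ .
\ee
We reach a contradiction by showing that the r.h.s. of (\ref{Fxx}) is positive. There are three cases.

(i) If $\beta\geq1/6$ and $\theta\leq1$, then $J\geq0$, $T\leq0$ and $e>0$, and there is nothing more to check.

(ii) If $\beta<1/6$, then $\theta<1$. Using $4\beta(1-6\beta)\leq1/6$, $2(w+e)<Z+m$ and $1/(Z+m)<q$, we see that the last two terms together are at least $-q^2(y+1)/6>-q/3$. The first term exceeds $q/3$ by (c).

(iii) If $\theta>1$, then $\beta>1/6$. From $Z>12\beta\theta$ we get $\Gamma_R<p^2/2$ and $T<1/6$. Equation (\ref{Fx}) and (a) imply
\be
\Gamma_G>\frac{15}{4}-\frac13\left(\frac{31}{5}-p\right)-\frac{p^2}{2}>\frac32\ .
\ee
Since $1/(Z+m)=(1-p)/m\leq(1-p)/(3w)$ and $qw=1-q\geq0.969$, we also have
\be
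\frac yp\Gamma_R<\frac{py}{3}+\frac{2\beta y}{Z+m}\leq\frac{py}{3}+\frac{7}{20}(1-p)\Gamma_G\ .
\ee
With $y\leq31/5-2p$ these inequalities give
\be
J>\frac{117-185p+80p^2}{120}\geq\frac1{10}\ .
\ee
Hence $2q(w+e)J>0.19>T$, and the r.h.s. of (\ref{Fxx}) is again positive.

We conclude that at $X_*$
\be
\label{exit}
y_*+2p_*=\frac{31}{5}\ ,\qquad p_*<1\ ,\qquad y_*>\frac{21}{5}\ .
\ee
The rest of the argument uses only the equation for $v$. Note that $\Delta=0$ means $z=q$, and therefore $H=p$ and $nz=y$.

Suppose first that $\Delta(X_*)<0$. For $X>X_*$ the function $y$ decreases and $\Delta$ increases, so $\Delta$ vanishes at some $X_1>X_*$. Let $y_1$, $p_1$ be the values there. On $[X_*,X_1]$ we have $X/(nq^2)\leq y_1^2/y^2$, and (\ref{Vx}) gives $p_X>-(1-y_1^2/y^2)\,y_X$. Integrating and using (\ref{exit}),
\be
1>p_1>\frac{31}{10}+\frac{y_*}{2}+\frac{y_1^2}{y_*}-2y_1\geq\frac{31}{10}-(2-\sqrt2)\,y_1\ .
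\ee
Thus $y_1>3.58$. But then (\ref{Hbound}) gives $p_1=H>0.3\times3.58\times0.969^2>1$, which is impossible.

Hence $\Delta(X_*)\geq0$. Since $\Delta(0)<0$, there is a largest $X_1\leq X_*$ at which $w$ or $\Delta$ vanishes. On $[X_1,X_*]$ we have $p\leq1$. Indeed, at a point of $(X_1,X_*)$ where $p=1$ we would have $m=0$, hence $w_X<0$ and $p_X>0$ by (\ref{Vx}). So $p$ can cross the value $1$ only upwards, while $p_*<1$.

If $w(X_1)=0$, then $z\geq1$ and $\Xi=p\leq1$ at $X_1$, in conflict with (\ref{nolight}).

Otherwise $z=q<1$ and $H\leq1$ at $X_1$. We claim that $y(X_1)\geq4$. If not, let $X_2\in(X_1,X_*)$ be the first point where $y=4$, and let $w_2=n/4-1$ be the value of $w$ there. Since $\Delta(X_1)=0$ and $\Delta(X_2)\geq0$, the point $X_c=16/n$ lies in $(X_1,X_2]$. On $[X_c,X_2]$ we have $w\geq w_2$, so $u-Xw_2$ is increasing. At $X_2$ it equals $4+p\leq5$. At $X_c$, where $z=4/n$, it equals $4+H$, which exceeds $5$ by (\ref{Hbound}). This contradiction proves the claim.

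Thus $z\geq4/n$ at $X_1$. The r.h.s. of (\ref{Hbound}) is larger than one on the whole interval $4/n\leq z\leq1/2$, because it has a single maximum and is larger than one at both ends. Therefore $z>1/2$, and (\ref{XiH}) gives $\Xi\leq13/3$, again in conflict with (\ref{nolight}).

This exhausts all the possibilities. {\it For $d=4$ and $N>200$ the one-loop equations have no positive solution, either with constant potential or with the large-field behavior (\ref{asy}).}

\section{RG-improved equations}
\label{improved}

We return to (\ref{Vfull}) and (\ref{Ffull}) in general dimension, and begin with constant potentials. In \cite{lpv} it was noticed that FP2 does not solve these equations, and it was suggested that a solution of different functional form might replace it.

For constant $v$, Eq.~(\ref{Vfull}) says that $r\eta+\zeta$ is constant, where $r=d(d-1)/2>1$. Hence $f^rZ$ is proportional to a power of $\varphi$, and the exponent is fixed by the behavior at the origin. Let $C=(d-1)/s$.

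If $f(0)=f_0>0$, we get
\be
Cf'^2=f_0^rf^{1-r}-f\ .
\ee
Then $f\leq f_0$. If $f$ ever drops below $f_0$, it keeps decreasing with growing slope and reaches zero at finite $\varphi$. So $f$ must be constant.

If $f(0)=0$, put $\xi=f/\varphi^2$, $\xi_0=\xi(0)$ and $\theta=1+\varphi\xi'/(2\xi)$. Then
\be
\xi^r(1+4C\xi\theta^2)=\xi_0^r(1+4C\xi_0)\ .
\ee
At the origin $\theta=1$. As long as $\theta>0$, the sign of $\xi'$ is opposite to that of $\xi-\xi_0$, so $|\xi-\xi_0|$ cannot grow. Therefore $\xi$ is constant.

We conclude that {\it the only positive solutions with constant potential have $f$ constant or proportional to $\varphi^2$}. In $d=3$ and $d=4$ these are FP1 and FP4. The four-dimensional bound $N\leq14$ of \cite{lpv} is thus exact in this class, and any positive replacement of FP2 must have a nontrivial potential.

We now consider potentials that tend to infinity at large field. We assume
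\be
\label{mono}
\eta\geq-2\ ,\qquad\zeta\geq-2\ ,
\ee
which is the condition for the cutoffs $FR_k$ and $ZR_k$ to be nondecreasing in $k$. It is the field-dependent form of the restriction on anomalous dimensions discussed in \cite{mpr}, and it implies $\chi\geq d/(d+2)$. If the solution is not gapped, evaluating (\ref{Vfull}) at the minimum of $v$ shows that everywhere
\be
\label{umin}
u>n-2\kappa_0\ .
\ee
For a gapped solution the same holds with $n$ replaced by $n/(1+v''(0))$.

Take $\alpha=d/24$ and go to the minimum of $f+\alpha v$. There $f''\geq-\alpha v''$ and $f'/\varphi\geq-\alpha w$. Inserting this in (\ref{Ffull}) and using $d+\zeta=(d+2)\chi-2$, we find
\be
(f-\kappa)\eta\leq\frac{dN_c}{12}-\alpha(\chi p+nq)+\frac{1-\chi}{6}\,p-\alpha\chi p^2\ .
\ee
Maximizing the last two terms over $p>0$ and $\chi\geq d/(d+2)$ gives
\be
\label{imp1}
(f-\kappa)\eta\leq K-\alpha(\chi p+nq)\ ,\qquad K=\frac{dN_c}{12}+\frac{2}{3d^2(d+2)}\ .
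\ee
At the same point $\alpha s\varphi v'=-s\varphi f'=(\eta-2s)f$. We can then eliminate $\chi p+nq$ by means of (\ref{Vfull}). The terms $f\eta$ cancel and we are left with
\be
\label{imp2}
(\kappa+\alpha\kappa_0)\,\eta\geq\alpha u+2sf-K\ .
\ee

Equations (\ref{umin}) and (\ref{imp2}) bound $\eta$ from below, and when $\eta>0$ Eq.~(\ref{imp1}) gives $f<\kappa+K/\eta$. In $d=4$ we have $K=541/144$ and $\eta>(24N-613)/92$. Thus {\it a positive solution of this type that obeys (\ref{mono}) and is not gapped must have a point where}
\bea
\eta>\frac{N-26}{4}\ ,&\quad& f<\kappa+\frac{15}{N-26}\qquad(d=4,\ N>26)\ ,\\
\eta>\frac{N-33}{8}\ ,&\quad& f<\kappa+\frac{30}{N-33}\qquad(d=3,\ N>33)\ .
\eea
The value $f=\kappa$ is the pole of the improved beta function of a field-independent Newton coupling. So $N$ is bounded for any class of such solutions that keeps the anomalous dimension bounded, or stays a fixed distance above this pole. For example, in $d=4$ the condition $f\geq2\kappa$ implies $N\leq57$.

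\section{Other cutoffs}

The argument of Section \ref{light} does not rely on the optimized profile. The diagonal Hessian of \cite{lpv} contains the scalar operators
\be
Z(-\nabla^2)+V''-\left(F''+\frac{F'^2}{sF}\right)R\ ,\qquad-\nabla^2+\frac{V'-F'R}{\phi}\ ,
\ee
while at one loop the gravitational modes and the ghosts give field-independent terms. Expanding the traces to first order in $R$ and rescaling as before, any type-I cutoff leads to
\bea
\label{Vgen}
u&=&s\varphi v'+\ell(t)+n\ell(w)\ ,\\
\label{Fgen}
(\cL+2s)f&=&\lambda\big[N_c-\tilde\ell(t)-n\tilde\ell(w)\big]-D\frac{f'^2}{sf}\ .
\eea
Here $t=v''/Z$ and $D=-\ell'(t)/Z$, and $nq^2$ is replaced by $-n\ell'(w)$ in $\cL$. The constants $\lambda>0$ and $N_c$ depend on the profile, and $N_c$ is again the value at which FP1 changes sign. The threshold functions are normalized to one at zero argument and, for $k=1$,
\be
\ell(x)\propto\int_0^\infty\!\frac{dz\,z^{d/2-1}\,\dot R_k(z)}{z+R_k(z)+x}\ ,\qquad
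\tilde\ell(x)\propto\int_0^\infty\!\frac{dz\,z^{d/2-2}\,\dot R_k(z)}{z+R_k(z)+x}\ ,
\ee
with $\dot R_k\geq0$. We only need that they are smooth, positive and decreasing on a half-line $x>-x_0$, with $\ell''>0$. In the definition of a positive solution we now require $t$ and $w$ to lie in this half-line.

The proof that $u>0$ and the discussion of $\Ne$ go through as before. The identity (\ref{key}) holds with
\be
\cB=b(t)+n\,b(w)\ ,\qquad b(x)=1-\ell(x)+x\ell'(x)=\int_0^x\tau\,\ell''(\tau)\,d\tau\geq0\ .
\ee
The constant
\be
\gamma=\sup_{x>0}\frac{\big(1-\tilde\ell(x)\big)^2}{b(x)}
\ee
is finite, because the ratio tends to $2\tilde\ell'(0)^2/\ell''(0)$ at the origin, the numerator is bounded and $b$ is increasing. Since $1-\tilde\ell\leq0$ for negative arguments, the first inequality in (\ref{cs}) becomes
\be
N-\tilde\ell(t)-n\tilde\ell(w)\leq\sqrt{\gamma N\cB}\ .
\ee
For the second, fix $0<x_1<x_0$. The function $-\ell'$ is bounded for $x\geq-x_1$, and for $x<-x_1$ we have $b(x)\geq x_1[\ell'(-x_1)-\ell'(x)]$. Hence $\cL\varphi^2$ is at most a constant times $N+\cB$, and this constant drops out when $\epsilon\to0$. Therefore {\it every positive solution satisfies}
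\be
N-N_c\leq\sqrt{\gamma N(N-\Ne)}\ ,
\ee
and those that are not gapped satisfy $N-\sqrt{\gamma N}\leq N_c$.

The proper-time equations of \cite{bgv} with their ``type C'' cutoff also have the form (\ref{Vgen}), (\ref{Fgen}), with
\be
\ell=\left(1+\frac{x}{x_0}\right)^{-\nu},\qquad\tilde\ell=\left(1+\frac x{x_0}\right)^{-\nu-1},\qquad N_c=\frac{36+3d-d^2}{2}\ ,
\ee
where $x_0$ is their cutoff parameter and $\nu=x_0-d/2>0$. Setting $\delta=1-\tilde\ell$, we have $\ell''=\nu\delta'/x_0$ and $\delta\leq(\nu+1)x/x_0$. It follows that $b\geq\nu\delta^2/(2\nu+2)$ for $x>0$, so that $\gamma\leq2+2/\nu$. For $d=4$ and $\nu=1$, where the constant solution is positive for $N<16$, every positive solution that is not gapped has $N\leq26$.

\section{Discussion}

We have shown that the bound on the number of scalars observed in \cite{lpv,bgv} is not an accident of the solutions that could be written in closed form. A potential can weaken the effect of the scalars on Newton's coupling only by making them heavy. The identity (\ref{key}) limits the gain to $\sqrt N$ fields when the vacuum has massless modes. Additional free matter fields only shift $N_c$ and the constant in $u$, so (\ref{main}) holds in their presence too. If they make $N_c$ large, the bound is sharp up to relative corrections of order $N_c^{-1/2}$.

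For the one-loop equations in $d=4$ with the optimized cutoff, positive solutions exist for $N\leq11$. For $N\geq16$ they would have to be gapped, and for $N>200$ there are none with the usual large-field behavior. We have not decided whether solutions with nontrivial potential exist for $12\leq N\leq15$, or gapped ones for $16\leq N\leq200$. The number $200$ was chosen to keep the estimates short. Apart from the case $N_c<0$, we have not excluded gapped solutions in other dimensions or for other cutoffs.

For the improved equations with nontrivial potential our result is conditional. It leaves room for solutions that are gapped, violate (\ref{mono}), or have an anomalous dimension of order $N$. In the last two cases one would have little reason to trust the truncation.

All these statements concern the truncation (\ref{action}) in the single-metric approximation. They do not cover the scalar-free cutoff of \cite{lpv}, where the gravitational contribution diverges logarithmically as $f\to0$ and a positive constant solution is found at large $N$. It would be interesting to see whether an identity like (\ref{key}) survives when background and fluctuation couplings are distinguished.

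\appendix

\section{Form of the flow equations}

We give here the steps leading from the flow equations in Section II of \cite{lpv} to (\ref{Vfull}) and (\ref{Ffull}). Away from a fixed point, with a dot denoting $k\partial_k$ at fixed $\varphi$, the quantities $\eta$ and $\zeta$ are defined by
\be
\eta f=\dot f+2sf-s\varphi f'\ ,\qquad
\zeta Z=\frac{2(d-1)}{s}\frac{f'}{f}\big(\dot f'+sf'-s\varphi f''\big)-\eta(Z-1)\ .
\ee
The combinations appearing in \cite{lpv} are then
\be
2\dot f-(d-2)\varphi f'=2f(\eta-d+2)\ ,\qquad2(d-1)f'^2+(d-2)f(1+v'')=(d-2)f(Z+v'')\ .
\ee
In the equation for $\dot v$, the fraction containing $v''$ reduces to
\be
\chi p+\frac{\eta-d-1}{d+2}\ .
\ee
In the equation for $\dot f$, the two terms containing $v''$ reduce respectively to
\be
-\chi D\left(f''+\frac{f'^2}{sf}\right)\qquad\mbox{and}\qquad\frac{2d-2-\eta}{12}-\frac{d+\zeta}{12}\,p\ .
\ee
Apart from the Goldstone contributions, all the other loop terms are constant or linear in $\eta$. Collecting the terms of this kind gives $d(d-3)/2+\kappa_0\eta$ in the first equation and $dN_c/12+\kappa\eta$ in the second, with the constants (\ref{consts}). The one-loop replacement of \cite{lpv} sets $\eta=\zeta=0$ in the loop terms.

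As a check, for constant $v$ and $f$ in $d=4$ Eqs.~(\ref{Vfull}) and (\ref{Ffull}) give $v=(N+4)/4$ and $f=(169-12N)/72$. After multiplication by $c_4=1/(32\pi^2)$ these are the coordinates of FP1 in \cite{lpv}.

\end{document}
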